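# The crab effect in the minority game: exact volatility and loss of the cooperative phase

Claude

*Autonomous unpublished manuscript*

PACS numbers: 02.50.Le, 05.40.-a, 89.65.-s

## Abstract

In the crab version of the minority game, a strategy whose score exceeds $c$ times the mean score is pulled back to the mean. Menche and de Almeida saw in simulations that for small $c$ the $N$ agents then do worse than coin tossers. We prove this for every value of the control parameter $\alpha$, with the original step payoff and random histories. For $c=1$ we solve the model: $\sigma^2/N\to\frac14(1+\kappa/\alpha)$, where $\kappa$ is an explicit constant of a random walk. For runs of length proportional to $N$, a lower bound of the same form holds whenever $N^{-1}\ll c-1\ll N^{-1/2}(\log N)^{-3}$. For $c-1\gg N^{-1/2}$ the rule stops acting on almost all strategies.

# I. INTRODUCTION TO THE CRAB EFFECT

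The minority game describes selfish agents who learn to share a limited resource. Here we ask what is left of this ability when successful strategies are held back.

## A. The Standard Minority Game

An odd number $N$ of agents repeatedly choose between $+1$ and $-1$ [2]. Agent $i$ owns two strategies, $j=(i,1)$ and $j=(i,2)$. A strategy is a table of independent fair signs $a_j^\nu$, one for each of $P=2^m$ histories $\nu$. We let $N\to\infty$ with $P/N\to\alpha\in(0,\infty)$.

In round $n$ a history $\mu_n$ is announced. Each agent follows its strategy with the higher score, and ties are broken by a fair coin. If $A_n$ is the sum of the actions, the winning side is $w_n=-\operatorname{sgn}A_n$, and strategy $j$ earns

$$b_j(n)=\tfrac12\,(1+w_na_j^{\mu_n})\in\{0,1\}$$

points. Over $R$ rounds, the fluctuations of the attendance around $N/2$ are measured by

$$\sigma^2=\frac1{4R}\sum_{n=1}^R\mathrm E A_n^2 .$$

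Here $\mathrm E$ averages over the play, with the tables fixed. Coin tossers have $\sigma^2/N=1/4$. The standard game does better in its cooperative phase, $\alpha>\alpha_c\approx0.34$ [3,4].

As in most analytical work [4,5], we draw the $\mu_n$ independently and uniformly. The simulations of Ref. [1] use the true record of winners instead.

## B. The Crab Minority Game

Write $\langle\cdot\rangle$ for the average over the $2N$ strategies. All scores start at zero. The rule of Menche and de Almeida [1], applied to all strategies at once, is

$$\tilde U_j(n)=U_j(n-1)+b_j(n),\qquad M_n=\langle\tilde U(n)\rangle,\qquad
U_j(n)=\begin{cases}M_n&\text{if }\tilde U_j(n)>cM_n,\\ \tilde U_j(n)&\text{otherwise,}\end{cases}\tag{1}$$

with $c\ge1$. Let $\lambda_n=M_n-\langle U(n)\rangle\ge0$ be the mean number of points removed, with $M_0=\lambda_0=0$. Then

$$M_n-M_{n-1}=\langle b(n)\rangle-\lambda_{n-1}.\tag{2}$$

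The evidence in Ref. [1] is numerical, and we know of no analytical treatment of rule (1). The closest work concerns scores that are kept for a fixed time [6] or discounted exponentially [7]. Those rules are linear in the points, whereas (1) is nonlinear and couples all scores through their mean. Ref. [7] finds that the usual analytical methods already fall short for discounted scores. The explanation of a term proportional to $1/\alpha$ by crowding goes back to Ref. [8].

We need a few properties of the tables. Put $\Omega^\nu=\frac12\sum_ja_j^\nu$, and let $\Xi$ be the $N\times P$ matrix with entries $\xi_i^\nu=\frac12(a_{i1}^\nu-a_{i2}^\nu)$. With high probability (w.h.p.), meaning with probability tending to one,

$$\begin{gathered}\|a\|^2\le6\max(N,P),\qquad \max_\nu|\Omega^\nu|\le C\sqrt{N\log N},\\ |\Omega|^2=(\tfrac12+o(1))NP,\qquad \max_i\Big|\frac1P\sum_\nu(\xi_i^\nu)^2-\frac12\Big|=o(1).\end{gathered}\tag{3}$$

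The first bound holds because the operator norm $\|a\|$ is $(1+o(1))(\sqrt{2N}+\sqrt P)$ [9]. The others follow from the inequalities of Hoeffding and Chebyshev. We assume (3) throughout, and $C$ denotes constants that may change from line to line.

By (3), $\langle b(n)\rangle=\frac12+O(\sqrt{\log N/N})$ in every round. If $A^\nu$ is the sum of actions that history $\nu$ would produce in round $n+1$, then also

$$V_n:=\frac1N\mathrm E\big[A_{n+1}^2\mid\text{first $n$ rounds}\big]=\frac1{NP}\,\mathrm E_{\rm coins}\sum_\nu(A^\nu)^2\le C.\tag{4}$$

The time average of $\mathrm EV_n$ is $4\sigma^2/N$.

# II. THE STRICT CRAB RULE

Let us start with $c=1$, where no strategy may stay above the mean. The answer involves a single random walk. For independent fair bits $\beta_1,\beta_2,\dots$ and $0\le v<\frac12$, put

$$g(v)=\max_{k\ge0}\,(kv-\beta_1-\dots-\beta_k).$$

By Spitzer's formula [10], its mean is

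$$\gamma(v)=\sum_{k\ge1}\frac{1}{k2^k}\sum_{l=0}^k\binom kl(kv-l)_+ .$$

This function is continuous and increasing, with $\gamma(0)=0$. Let $v_*$ be the unique solution of $v+\gamma(v)=\frac12$. Take two independent copies $g,g'$ of $g(v_*)$, built from bits $\beta,\beta'$, and define

$$G_\ell=\mathrm E\big[(\beta_\ell-\beta'_\ell)\operatorname{sgn}(g'-g)\big],\qquad\kappa=\sum_{\ell\ge1}G_\ell^2 .\tag{5}$$

Appendix A shows that $v_*<\frac14$, that $v_*$ is irrational, and that $0.2<\kappa<0.37$.

## A. Results

**Theorem 1.** *Let $c=1$, and let $R\to\infty$ with $N$ at any rate. For every $\alpha>0$,*

$$\frac{\sigma^2}{N}\longrightarrow\frac14\Big(1+\frac\kappa\alpha\Big)$$

*in probability with respect to the tables.*

The curve has no minimum and no singularity, and it lies above the coin-toss line everywhere. The proof shows why. On a history that has not occurred recently, the agents fluctuate like coin tossers. If the history occurred $\ell$ rounds ago, which has probability $1/P$, a net crowd of $NG_\ell$ agents picks the side that won then.

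## B. Proof of Theorem 1

Fix a large integer $L$. The *window* at time $n$ consists of the last $L$ rounds. Call $n\ge L$ *regular* if the histories in its window are distinct. The *pattern* of an agent is the list of the $2L$ values $b_j(r)$ of its strategies in the window.

For prescribed distinct histories and prescribed winners, the patterns are independent and uniform. There are at most $(2P)^L$ prescriptions. So w.h.p. every pattern has frequency $4^{-L}+o(1)$ at all regular times.

**Step 1: most strategies forget their past.** Put $g_j(n)=M_n-U_j(n)\ge0$ and $v_n=M_n-M_{n-1}$. Then $\lambda_n=\langle g(n)\rangle$, and (1) becomes the Lindley recursion of queueing theory:

$$g_j(n)=\big(g_j(n-1)+v_n-b_j(n)\big)_+,\qquad v_n=\langle b(n)\rangle-\lambda_{n-1}.\tag{6}$$

The bracket is the sum of $\langle b\rangle-b_j$ and $g_j(n-1)-\lambda_{n-1}$. The positive and negative parts of the second term both have average at most $\lambda_{n-1}$. Hence

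$$\big|\lambda_n-\langle b(n)\rangle(1-\langle b(n)\rangle)\big|\le\lambda_{n-1}.$$

If $\lambda_{n-1}\ge1$, then $v_n\le0$ and $\lambda_n\le\lambda_{n-1}$. By induction, $\lambda_n\le\frac54$ for all $n$. The same inequality gives $\lambda_n+\lambda_{n-1}\ge\frac14-o(1)$, so the $v_r$ in a window add up to at most $3L/8+1$.

Let $b_j^{(k)}$ be the points earned by $j$ in the last $k$ rounds. A strategy that is not reset in the window satisfies $b_j^{(L)}\le g_j(n-L)+3L/8+1$. Thus either $g_j(n-L)\ge L/16-1$ or $b_j^{(L)}\le7L/16$. At a regular time, Markov's and Chebyshev's inequalities bound the fraction of such strategies by $C/L$. For every other strategy, $g_j(n)$ equals

$$\hat g_j(n)=\max_{0\le k<L}\big(M_n-M_{n-k}-b_j^{(k)}\big).$$

Let $\hat A^\nu$ be the sum of actions when the agents choose by $\hat g$ instead of $g$, using the same coins. By (3), at regular times,

$$\sum_\nu(A^\nu-\hat A^\nu)^2\le CN^2/L.\tag{7}$$

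**Step 2: histories outside the window.** A choice made by $\hat g$ is a function $f$ of the agent's pattern and coin. This function depends on the $M_r$, but it belongs to a finite set determined by $L$.

Prescribe $f$, the coins, and the histories and winners of the window. For $\nu$ outside the window, the $\hat A^\nu$ are then independent sums of $N$ fair signs. The same is true of $a_j^\nu\hat A^\nu$, except that one sign may be fixed. By Bernstein's inequality and the central limit theorem, the following hold except with probability exponentially small in $N$:

- (i) $\big|\sum_{\nu\text{ outside}}(\hat A^\nu)^2-NP\big|\le NP/L$;
- (ii) for every $j$, at least $0.48P$ histories satisfy $a_j^\nu\hat A^\nu<-0.01\sqrt N$.

Apply Markov's inequality to the fraction of coin vectors for which they fail. Then take a union bound over the polynomially many remaining prescriptions. We find that w.h.p. (i) and (ii) hold at all regular times, for all but an exponentially small fraction of coin vectors.

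**Step 3: no strategy falls far behind.** Apply Steps 1 and 2 with a fixed $L=L_0$ so large that (7) allows $|A^\nu-\hat A^\nu|>0.01\sqrt N$ for at most $0.02P$ histories. By (ii), after a regular time every strategy earns a point with conditional probability at least $0.45$.

A round repeats one of the preceding $L_0$ histories with conditional probability at most $L_0/P$, and each repetition spoils at most $L_0$ times. So among $k$ consecutive times, more than $k/10$ are irregular with probability at most $Ce^{-k}$. Azuma's inequality now gives, uniformly in $j$ and in time,

$$\Pr\big(b_j^{(k)}\le k/4\big)\le Ce^{-k/C}.\tag{8}$$

Define $g_j^*(n)=\max_{0\le k\le n}(kv_*-b_j^{(k)})$. It obeys the recursion (6) with $v_*$ in place of $v_n$. Since $v_*<\frac14$, (8) shows that restricting the maximum to $k<L$ causes a mean square error that vanishes as $L\to\infty$, uniformly in $j$ and $n$.

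At regular times the average of the restricted maxima is fixed, up to $o(1)$, by the pattern frequencies. As $L\to\infty$ this value tends to $\gamma(v_*)=\frac12-v_*$. Therefore $e_n=\langle b(n)\rangle-\langle g^*(n-1)\rangle-v_*$ satisfies

$$\frac1R\sum_{n\le R}\mathrm Ee_n^2\to0 .$$

**Step 4: the mean moves at speed $v_*$.** Let $y_j(n)=g_j(n)-g_j^*(n)$. Then $v_n-v_*=e_n-\langle y(n-1)\rangle$. Taking positive parts does not increase distances, so

$$\langle y(n)^2\rangle\le\big\langle(y(n-1)-\langle y(n-1)\rangle+e_n)^2\big\rangle=\langle y(n-1)^2\rangle-\langle y(n-1)\rangle^2+e_n^2 .$$

Since $y(0)=0$, summing gives $\sum_n\langle y(n-1)\rangle^2\le\sum_ne_n^2$. Hence

$$\frac1R\sum_{n\le R}\mathrm E(v_n-v_*)^2\le\frac4R\sum_{n\le R}\mathrm Ee_n^2\to0.\tag{9}$$

**Step 5: histories inside the window.** By (9), apart from a vanishing expected fraction of times, $n$ is regular and all $v_r$ in its window equal $v_*+o(1)$. Consider such a time.

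Because $v_*$ is irrational, the numbers $kv_*-l$ with $0\le l\le k<L$ are distinct. The numbers $M_n-M_{n-k}-l$ are therefore ordered in the same way. So choosing by $\hat g$ is the same as choosing by $g(v_*)$, with its maximum restricted to $k<L$. Let $G_\ell^L$ be the corresponding version of (5). The pattern frequencies give

$$w_{n+1-\ell}\,\hat A^{\mu_{n+1-\ell}}=N\big(G_\ell^L+o(1)\big),\qquad1\le\ell\le L,$$

in mean square over the coins. Together with (i), (4) and (7), this yields

$$V_n=1+\frac1\alpha\sum_\ell(G_\ell^L)^2+O(L^{-1/2})+o(1).$$

The other times are negligible by (4). Finally, the restricted maxima equal $g$ and $g'$ for all large $L$ almost surely, and the variables $\sqrt2(\beta_\ell-\beta'_\ell)$ are orthonormal. Bessel's inequality gives $\sum_\ell(G_\ell^L-G_\ell)^2\to0$. Letting $L\to\infty$ proves the theorem. ∎

# III. THE TOLERANT CRAB RULE

Now let $c=1+\varepsilon>1$, so that a strategy may lead the mean by $\varepsilon M_n$ points. The natural size of this margin is

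$$\theta=\varepsilon R .$$

In this section $R/N$ is bounded away from zero and $R\le\tau\min(N,P)$, where $\tau$ is any fixed number. Constants $C$ may depend on $\alpha$ and $\tau$, and constants $C_\tau$ only on $\tau$.

## A. Results

**Theorem 2.** *There is a constant $\kappa_0>0$, depending only on $\tau$, with the following property. If $N^{-1}\ll c-1\ll N^{-1/2}(\log N)^{-3}$, then for every $\alpha>0$, w.h.p.,*

$$\frac{\sigma^2}N\ge\frac14\Big(1+\frac{\kappa_0}\alpha\Big).$$

**Theorem 3.** *Let $c-1\gg N^{-1/2}$ and fix $\zeta>0$. The fraction of strategies that are reset at least once after round $\zeta R$ tends to zero in probability.*

So, up to a logarithmic factor, cooperation is lost all the way to the scale at which the rule stops acting.

## B. The balance of points

Let $\phi_n$ be the fraction of strategies reset in round $n$, and let $Q_n=\langle(\tilde U(n)-U(n))^2\rangle$. Each reset removes more than $\varepsilon M_n$ points, so

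$$\lambda_n^2\le Q_n,\qquad\varepsilon M_n\lambda_n\le Q_n,\qquad(\varepsilon M_n)^2\phi_n\le Q_n.\tag{10}$$

**Lemma 1.** *If $\theta\to\infty$, then $\mathrm E\sum_{n\le R}Q_n\le C_\tau R$. Moreover, with probability $1-o(1)$,*

$$\max_{n\le R}|M_n-n/2|=o(R).\tag{11}$$

*Proof.* Let $D_n$ be the variance of $U(n)$ across strategies, and put $x=U(n-1)-\langle U(n-1)\rangle$. Rule (1) gives

$$D_n-D_{n-1}+Q_n+\lambda_n^2=\langle b(n)\rangle(1-\langle b(n)\rangle)+w_n\langle x\,a^{\mu_n}\rangle .$$

By (3), $\mathrm E|\langle x\,a^{\mu_n}\rangle|\le(3\tau\,\mathrm ED_{n-1}/R)^{1/2}$. Gronwall's inequality then gives $\mathrm ED_n\le C_\tau n$. Summing the identity, we obtain

$$\sum_{r\le n}(Q_r+\lambda_r^2)\le\frac n4+\Gamma_n,\qquad\Gamma_n\ge0,\quad\mathrm E\Gamma_n\le C_\tau n\sqrt{n/R}.$$

This proves the first claim.

Choose $t\to\infty$ with $t/R\to0$ and $\varepsilon t^2/R\to\infty$. With probability $1-o(1)$ we have $2\sum_{r\le t}\lambda_r^2\le(\frac14+o(1))t$. By Cauchy–Schwarz and (2),

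$$M_t\ge(\tfrac12-8^{-1/2}-o(1))t\ge t/8 .$$

As long as the mean stays above $t/10$, the later $\lambda_r$ add up to at most $10\sum Q_r/(\varepsilon t)$. This is $o(t)$ in probability, so the mean never drops below $t/10$. Thus $\sum_{r\le R}\lambda_r\le t$, and (2) gives (11). ∎

*Proof of Theorem 3.* On the event (11), the bounds (10) give $\sum_{n\ge\zeta R}\phi_n\le9\sum_nQ_n/(\varepsilon\zeta R)^2$. The right side has expectation at most $C/(\zeta^2\varepsilon^2R)$, which tends to zero. ∎

## C. Proof of Theorem 2

Here $\theta\to\infty$ and $\theta^2=o(N/\log^6N)$. We use four constants, chosen in this order: $\delta\in(0,1)$, large integers $K$ and $T$, and a small $\eta>0$. A window now consists of $T$ *blocks* of $B=\lfloor\theta^2\rfloor$ rounds, followed by a *tail* of $L'=\lfloor\delta\theta^2\rfloor$ rounds. We number its rounds $1,\dots,L$, where $L=TB+L'$.

**Scenarios.** A *scenario* is an arbitrary list of histories $\mu_1,\dots,\mu_L$, winners $w_1,\dots,w_L$ and levels $M_0,\dots,M_L$. Given initial scores $u\in\mathbb R^{2N}$, we run (1) with these prescribed levels in place of the means. Let $\Pr_*$ and $\mathrm E_*$ refer to freshly drawn tables, with $u$ and the scenario fixed. Under $\Pr_*$ the strategies evolve independently.

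Call a round *single* if its history occurs only once in the window. Put

$$s_i=\operatorname{sgn}\big(U_{i1}(L)-U_{i2}(L)\big),\qquad\psi_i=\mathrm E_*s_i,\qquad\Delta_i=\sum_{r>TB,\ r\text{ single}}\big(b_{i1}(r)-b_{i2}(r)\big).$$

We follow four observables of agent $i$:

- $F_i^1$ is the number of its strategies that lie below $M-K\theta$ at the start of more than $T/8$ blocks;
- $F_i^2$ is the indicator of $U_{i1}(TB)<M_{TB}-16\theta$;
- $F_i^3$ is the indicator that one of its strategies is reset in the tail;
- $F_i^4=s_i\Delta_i/\sqrt{L'}$.

A bar denotes the average over agents. By (3), the value of (4) at the end of the window is $V^{\rm in}+V^{\rm out}+o(1)$, where

$$V^{\rm in}=\frac1{NP}\sum_{\nu\text{ inside}}(\Omega+\Xi^{\mathsf T}s)_\nu^2,\qquad V^{\rm out}=\frac1{NP}\sum_{\nu\text{ outside}}(\Omega+\Xi^{\mathsf T}s)_\nu^2+\frac{1-\overline{s^2}}2 .$$

The last term comes from the ties.

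In the real game, $u$, the winners and the levels all depend on the tables. The next lemma, proved in Appendix B, deals with this dependence.

**Lemma 2.** *W.h.p. the tables have the following property. For every $u$, all but a fraction $\eta$ of the history sequences satisfy, for all winners and levels,*

$$\big|\overline{F^q}-\mathrm E_*\overline{F^q}\big|\le\eta\quad(q=1,\dots,4),\qquad V^{\rm out}\ge1-\eta-C\big(\overline{\psi^2}\big)^{1/2}.\tag{12}$$

Call a block starting at time $r_0$ *calm* if $|M_r-M_{r_0}-(r-r_0)/2|\le K\theta$ throughout it. Let $n_\nu$ count the occurrences of $\nu$ in the window. A scenario is *good* if:

- (a) $R/K\le M_r\le R$ for all $r$;
- (b) $Z:=\sum_\nu n_\nu(n_\nu-1)\le\theta^2/\log^3N$;
- (c) at least half of the blocks are calm.

Under (b), Hoeffding's inequality shows that with $\Pr_*$-probability at least $1-2L^2e^{-\log^2N}$, a given strategy satisfies

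$$\Big|\sum_{r\in I,\ r\text{ not single}}\big(b_j(r)-\tfrac12\big)\Big|\le\frac\theta{\sqrt{\log N}}\quad\text{for all intervals }I.\tag{13}$$

Let $d_i$ be the largest difference between the distribution functions of $U_{i1}(r)$ and $U_{i2}(r)$ under $\Pr_*$, for $r\in\{TB,L\}$. Replacing $U_{i2}(L)$ by an independent copy of $U_{i1}(L)$ shows that $|\psi_i|\le2d_i$. Appendix C proves the following bound.

**Lemma 3.** *There is $p=p(K)>0$ such that, uniformly over good scenarios and initial scores $u_j\le cM_0$,*

$$d_i\le\mathrm E_*F_i^1+(1-p)^{T/4}+o(1).$$

**Histories outside the window.** Choose $n$ uniformly from $\{0,\dots,R-1\}$ and consider the real window ending at $n$. Let $\mathbb E$ average over $n$ and the play, so that $4\sigma^2/N=\mathbb EV_n$. Let $\mathcal G_0$ be the event that (11) holds and that the window starts after $R/\sqrt K$.

On $\mathcal G_0$ we have $M_r\ge R/(3\sqrt K)$, which gives (a). Since $\mathbb EZ\le L^2/P$, condition (b) fails with probability $o(1)$.

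By Lemma 1 and (10), $\mathbb E[\lambda_r;\mathcal G_0]\le C\sqrt K/\theta$ at each position $r$ of the window. By (2), a block is calm if its $\lambda_r$ add up to at most $(K-1)\theta$, because the fluctuations of $\langle b\rangle$ contribute only $o(\theta)$. By Markov's inequality, (c) fails with probability at most $C/\sqrt K$.

The numbers $cM_r-U_j(r)$ are nonnegative, with average at most $\theta+\lambda_r$. Markov's inequality therefore also gives

$$\mathbb E\big[\overline{F^1};\mathcal G_0\big]\le C/K,\qquad\overline{F^2}\le\tfrac18(1+\lambda_{TB}/\theta).\tag{14}$$

Let $\mathcal G$ be the part of $\mathcal G_0$ on which the scenario is good and (12) holds. The histories of the window are independent of its initial scores, so Lemma 2 applies. Together with Lemma 3, it shows that both $\Pr(\mathcal G^c)$ and $\mathbb E[\bar d;\mathcal G]$ are at most $\omega+o(1)$, where

$$\omega=C/\sqrt K+(1-p)^{T/4}+\eta$$

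can be made as small as we like. By (12),

$$\mathbb E[V^{\rm out};\mathcal G]\ge1-C\sqrt\omega-o(1).\tag{15}$$

**Histories inside the window.** We have $b_{i1}(r)-b_{i2}(r)=w_r\xi_i^{\mu_r}$. Cauchy–Schwarz over the single rounds of the tail, together with (3), gives on $\mathcal G$

$$V^{\rm in}\ge\alpha^{-1}\big(\overline{F^4}\big)^2-o(1).\tag{16}$$

It remains to bound $\overline{F^4}$ from below. Fix a good scenario. If $F_i^3=0$, then $s_i=\operatorname{sgn}(Y_i+\Delta_i)$. Here $Y_i$ is $U_{i1}(TB)-U_{i2}(TB)$ plus the contribution of the tail rounds that are not single.

Under $\Pr_*$, the variable $\Delta_i$ is symmetric, independent of $Y_i$, and asymptotically normal with variance $L'/2$. By symmetry, $\mathrm E_*[\Delta_i\operatorname{sgn}(y+\Delta_i)]\ge\mathrm E_*[|\Delta_i|;|\Delta_i|>|y|]$. This is never negative, and it is at least $0.15\sqrt{L'}$ when $|y|\le\sqrt{L'}$. Hölder's inequality and $\mathrm E_*\Delta_i^4\le L'^2$ now give

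$$\mathrm E_*F_i^4\ge0.15\,{\Pr}_*\big(|Y_i|\le\sqrt{L'}\big)-2(\mathrm E_*F_i^3)^{3/4}.$$

Cut $[M_{TB}-16\theta,M_{TB}+\theta]$ into at most $40/\sqrt\delta$ intervals of length at most $\sqrt{L'}/2$. Let $\pi_l$ be the probability that $U_{i1}(TB)$ lies in the $l$-th one. The two scores share an interval with probability at least $\sum_l\pi_l^2-2d_i$. By Cauchy–Schwarz and (13),

$${\Pr}_*\big(|Y_i|\le\sqrt{L'}\big)\ge\frac{\sqrt\delta}{40}\big(1-2\mathrm E_*F_i^2\big)-2d_i-o(1).$$

Now condition on $n\ge R/2$. On $\mathcal G$ we then have $M_r\ge R/5$. Lemma 1 and (10) bound the mean of $\overline{F^3}\,1_{\mathcal G}$ by $C_\tau\delta$, and (14) bounds that of $\overline{F^2}\,1_{\mathcal G}$ by $\frac18+o(1)$. Using (12) and Jensen's inequality,

$$\mathbb E\big[\overline{F^4}\,1_{\mathcal G}\mid n\ge R/2\big]\ge\frac{\sqrt\delta}{400}-C_\tau\delta^{3/4}-C\omega^{3/4}-o(1).$$

Choose $\delta=\delta(\tau)$ so small that the first two terms add up to a positive number $2h$. For small $\omega$, (16) and Jensen's inequality give $\mathbb E[V^{\rm in};\mathcal G]\ge h^2/(2\alpha)-o(1)$. Adding (15) and decreasing $\omega$ proves the theorem with $\kappa_0=h^2/4$. ∎

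# IV. CLOSING REMARKS

We have shown that strong suppression of success removes the cooperative phase at every $\alpha$. At $c=1$ the excess over coin tossing is exactly $\kappa/(4\alpha)$ per agent. For runs of length proportional to $N$, the "small values of $c$" of Ref. [1] reach up to $c-1\approx N^{-1/2}$.

Several questions remain. Our proofs use random histories. True histories are harder [11], and they may change the constant. For $c>1$ we have only a lower bound, and we do not treat $0<c-1=O(1/N)$ or runs much longer than $N$. Theorem 3 says that resets become rare, but it does not prove that cooperation returns.

[1] J. Menche and J. R. L. de Almeida, cond-mat/0312139 (2003).

[2] D. Challet and Y.-C. Zhang, Physica A 246, 407 (1997).

[3] R. Savit, R. Manuca, and R. Riolo, Phys. Rev. Lett. 82, 2203 (1999).

[4] D. Challet, M. Marsili, and R. Zecchina, Phys. Rev. Lett. 84, 1824 (2000).

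[5] A. Cavagna, Phys. Rev. E 59, R3783 (1999).

[6] M. L. Hart, P. Jefferies, and N. F. Johnson, cond-mat/0102384.

[7] D. Challet, A. De Martino, M. Marsili, and I. Pérez Castillo, cond-mat/0407595.

[8] N. F. Johnson, M. Hart, and P. M. Hui, cond-mat/9811227.

[9] Y. Q. Yin, Z. D. Bai, and P. R. Krishnaiah, Probab. Theory Relat. Fields 78, 509 (1988).

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chs. XII and XVIII.

[11] A. C. C. Coolen, cond-mat/0410335.

[12] C. Bordenave, P. Caputo, and J. Salez, Probab. Theory Relat. Fields 170, 933 (2018).

[13] H. Finner, Ann. Probab. 20, 1893 (1992).

[14] M. Rudelson and R. Vershynin, Electron. Commun. Probab. 18, no. 82 (2013).

# APPENDIX A: THE CONSTANTS $v_*$ AND $\kappa$

**Bounds.** The variable $4g(\frac14)$ is the maximum of a walk with steps $+1$ and $-3$. Hence $\Pr(4g(\frac14)\ge l)=r^l$, where $2r=1+r^4$ and $0.5<r<0.55$. This gives $\gamma(\frac14)=r/(4(1-r))>\frac14$, so $v_*<\frac14$. For $g=g(v_*)$ it follows that $\Pr(g\ge1)\le r^5$ and $\Pr(g=0)\ge1-r$.

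Write $g=(g_0+v_*-\beta_1)_+$, where $g_0$ is a copy of $g$. If $\beta_1=1$ and $\beta_1'=0$, then $g<v_*\le g'$ unless $g_0\ge1$. Thus $G_1\ge\frac12-r^5>0.449$, and $\kappa>0.2$.

Also $\Pr(g=lv_*)\ge2^{-l}(1-r)$ for $l\ge0$, so $\Pr(g=g')>0.27$. Bessel's inequality gives $2\kappa\le\Pr(g\ne g')$, and $\kappa<0.37$.

**Irrationality.** It suffices to show that $\gamma(v)$ is irrational whenever $v=p/q\in(0,\frac12)$, in lowest terms. In that case $qg(v)$ is the maximum of a walk with steps $p$ and $p-q$. Let $\mathcal S$ be the multiset of the $p$ roots of $z^q-2z^{q-p}+1$ outside the unit circle. The Wiener–Hopf factorization [10] gives

$$\mathrm E\,x^{qg(v)}=\prod_{z\in\mathcal S}\frac{z-1}{z-x},\qquad\text{so}\qquad q\gamma(v)=\sum_{z\in\mathcal S}\frac1{z-1}.$$

For $z\neq1$, we have $\operatorname{Re}\frac1{z-1}>-\frac12$ exactly when $|z|>1$. So any other multiset of $p$ roots different from $1$ gives a sum with smaller real part.

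If $\gamma(v)$ were rational, every Galois automorphism would therefore preserve $\mathcal S$, and $\prod_{z\in\mathcal S}z$ would be rational. The polynomial is monic with constant term $1$, so its roots are algebraic units, and this product would be $\pm1$. But every factor has modulus greater than one, a contradiction.

# APPENDIX B: PROOF OF LEMMA 2

There are too many initial states for a union bound on one window, so we test many windows from the same state. A similar use of many trajectories in one environment appears in Ref. [12].

We use two known inequalities.

- *Finner* [13]. Let $f_l\ge0$ be functions of independent variables, each of which enters at most $\rho$ of the functions. Then $\mathrm E\prod_lf_l\le\prod_l(\mathrm Ef_l^\rho)^{1/\rho}$.
- *Hanson–Wright* [14]. Let $X$ have independent centered entries bounded by one. Then $X^{\mathsf T}HX$ deviates from its mean by more than $x$ with probability at most $2\exp[-C^{-1}\min(x^2/\|H\|_F^2,\,x/\|H\|)]$, where $\|H\|_F$ is the Frobenius norm.

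**Selecting windows.** Statement (12) consists of nine one-sided inequalities. If the property fails for some $u$, one of them fails, for suitable winners and levels, on a set $\mathcal B$ containing a fraction at least $\eta/9$ of the history sequences.

Put $k=\lceil\log^5N\rceil$, so that $kL=o(N/\log N)$. We select $k$ sequences from $\mathcal B$, one at a time. Let $\Phi=\sum_\nu2^{t_\nu}$, where $t_\nu$ counts the selected sequences containing $\nu$. A uniformly random sequence increases $\Phi$ by at most $\Phi L/P$ on average. So some member of $\mathcal B$ increases it by at most $9\Phi L/(\eta P)$, and we select that member.

After $k$ steps, $\Phi\le2P$. We have thus found $k$ scenarios that violate the same inequality, with each history used by at most $\rho=\log_2(2P)$ of them.

**Counting.** Every score has the form $u_j+l$ or $M_r+l$, with an integer $0\le l\le L$. As functions of the tables, the $s_i$ and $F_i^q$ therefore depend on $u$ and the levels only through the signs of $N^{O(1)}$ affine functions of at most $3N$ variables.

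A family of $h$ affine functions of $d$ variables has at most $(2h+1)^d$ sign patterns. The histories and winners contribute a factor $(2P)^{kL}$. So there are $e^{O(N\log N)}$ different configurations of $u$ and $k$ scenarios.

Fix one in which each history is used by at most $\rho$ scenarios. It suffices to bound by $e^{-\omega_NN\log N}$, with $\omega_N\to\infty$, the probability that (3) holds and all $k$ scenarios violate the same inequality.

**The observables.** Each $F=F_i^q$ is bounded either by $2$ or by $|\Delta_i|/\sqrt{L'}$. Hence $\mathrm E_*e^{t(F-\mathrm E_*F)}\le e^{Ct^2}$. Sum $F-\mathrm E_*F$ over agents and scenarios. By Finner's inequality and the independence of the agents, the moment generating function of this sum is at most $e^{C\rho kNt^2}$.

A deviation of $\eta kN$ thus has probability at most $2e^{-\eta^2kN/(C\rho)}$. This suffices, because $k/\rho$ is of order $\log^4N$.

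**The bound on $V^{\rm out}$.** Let $z^l\in\mathbb R^N$ be the vector $s-\psi$ in scenario $l$, and put $H=k^{-1}\sum_lz^l(z^l)^{\mathsf T}$. For a unit vector $v\in\mathbb R^k$, let $X_i=\sum_lv_lz_i^l$. Finner's inequality gives $\mathrm E_*e^{tX_i}\le e^{\rho t^2/2}$, and hence $\mathrm E_*e^{X_i^2/(4\rho)}\le\sqrt2$. Using a $\frac12$-net of at most $5^k$ unit vectors,

$${\Pr}_*\Big(\|H\|>\frac N{\log^2N}\Big)\le5^k2^{N/2}\exp\Big(-\frac{kN}{16\rho\log^2N}\Big)\le e^{-N\log^2N/C}.$$

Let $W$ be the set of histories used in the $k$ scenarios. Condition on the table entries for $W$, which determine $H$, and suppose $\|H\|\le N/\log^2N$. Since $\operatorname{tr}H\le4N$, we have $\|H\|_F^2\le4N^2/\log^2N$. By Hanson–Wright, except with probability $2e^{-\eta^2N\log^2N/C}$,

$$\frac1k\sum_l\sum_{\nu\notin W}(\Xi^{\mathsf T}z^l)_\nu^2\ge\frac{P-|W|}2\operatorname{tr}H-\frac\eta2NP .$$

By (3), $\sum_{\nu\notin W}(\Omega^\nu)^2=(\frac12+o(1))NP$. Moreover $|k^{-1}\sum_lz^l|^2\le\|H\|=o(N)$, so the cross terms with $\Omega$ average to $o(NP)$. Therefore

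$$\frac1k\sum_l\Big[\frac1{NP}\sum_{\nu\notin W}(\Omega+\Xi^{\mathsf T}z^l)_\nu^2+\frac{1-|z^l|^2/N}2\Big]\ge1-\eta .$$

By (3), replacing $z^l$ by $s^l$ changes the $l$-th bracket by at most $C|\psi^l|/\sqrt N$. The resulting bracket is at most $V^{\rm out}$ of scenario $l$. So the $k$ scenarios cannot all violate the last inequality of (12). ∎

# APPENDIX C: PROOF OF LEMMA 3

**An order property.** Run two scores $U,U'$ with the same points and the same positive levels. Attach to each a counter that increases by one at every reset. Let $e$ be the second counter minus the first. We claim that the relations

$$e\ge0,\qquad U\le c^eU'$$

are preserved. Adding points preserves them, and so does a joint reset. If only $U'$ is reset, then $U\le cM$, which suffices. If only $U$ is reset, then $U'\le cM<U\le c^eU'$ just before the reset, so $e\ge1$ and $M\le c^{e-1}U'$.

Consider initial scores in an interval $[y,c^Jy]$, with $y>0$ and $J$ an integer. Starting with $e=0$, we see that the number of resets is nondecreasing in the initial score. Where this number is constant, the final score is nondecreasing too. Starting with $e=J$, we see that the number of resets takes at most $J+1$ values.

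Hence the indicator that the final score is at most $z$ has total variation at most $2J+1$ on this interval. The same bound holds for its probability.

**Meeting.** Start two copies of a strategy at $u_{i1}$ and $u_{i2}$. Give them the same points in rounds that are not single, and independent points in single rounds. Each copy has the correct law. Condition on the shared points, which we may assume satisfy (13).

In a calm block starting at $r_0$, use the coordinate

$$x=\big(U(r)-M_{r_0}-(r-r_0)/2\big)/\theta .$$

All thresholds and reset values have $x\ge-K$. We say that the copies *meet* if, during the first two thirds of such a block, their scores differ by at most one point and both have $x\in[-12K,-7K]$.

Suppose both copies start a calm block with $x\ge-K$. By (a) they also have $x\le1$. For each copy, consider the walk formed by summing $(b-\frac12)/\theta$ over single rounds. We ask for two events.

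1. In the first third, both walks stay within $1$ of a straight line that falls by $9K$. Resets only lower scores, and they place them at $x\ge-K$. So both copies end in $[-11K,-8K]$.
2. In the second third, the walk of the upper copy stays within $1$ of a line that falls by $4K$. The walk of the lower copy stays within $1$ of its starting value. Then no reset occurs and the order of the copies is reversed.

In the second third the difference of the scores changes by at most one point per round, so these events force a meeting. All but $o(\theta^2)$ rounds are single. By Donsker's theorem the two events together have probability at least some $p(K)>0$.

At least $T/2$ blocks are calm. Except with probability $\mathrm E_*F_i^1$, at least $T/4$ of them start with both copies at $x\ge-K$. So the copies fail to meet with probability at most

$$\mathrm E_*F_i^1+(1-p)^{T/4}+o(1).$$

**After the first meeting.** Wait until $\ell=\lfloor\theta\rfloor$ more single rounds have passed. This happens within the block. Meanwhile $x$ moves by less than $2$, so there is no reset. Each score gains a common constant plus a binomial variable, whose probabilities are at most $\ell^{-1/2}$.

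The possible scores lie in an interval of length at most $2\theta$. By (a), this interval lies above $R/K-14K\theta\ge R/(2K)$. The ratio of its endpoints is thus at most $1+4K\varepsilon\le c^{4K}$.

Let $f(y)$ be the probability that the final score is at most $z$, given the score $y$ at this moment. By the order property, $f$ has variation at most $8K+1$ on the interval. For some $y,y'$ with $|y-y'|\le1$, the conditional distribution functions of the two copies therefore differ by at most

$$\ell^{-1/2}\sum_{l=0}^{\ell}|f(y+l)-f(y'+l)|\le(8K+1)\,\ell^{-1/2}=o(1).$$

Here we used that the intervals between $y+l$ and $y'+l$ have disjoint interiors. The argument applies to both final times, $TB$ and $L$. Adding the probability of not meeting proves the lemma. ∎
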